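\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cov}{\sqsupset}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Short Proofs of the Queue Number Bounds\\ for Planar 3-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs of the Queue Number Bounds for Planar 3-Trees}
\institute{}
\maketitle

\begin{abstract}
The \emph{queue number} of a graph is the least $k$ for which its vertices can be ordered and its edges colored with $k$ colors so that nested edges always differ in color. Alam, Bekos, Gronemann, Kaufmann and Pupyrev proved that five queues suffice for every planar $3$-tree and that some planar $3$-tree needs at least four.

We give short, self-contained proofs of both results. The upper bound comes from a directed distance function and a single pass through a list of triangles. For the lower bound, we first find an edge with no common neighbor between its ends, after which only two configurations remain.
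\end{abstract}

\section{Introduction}
\label{sec:introduction}

Given a linear order of the vertices of a graph, a \emph{queue} is a set of edges none of which has both ends strictly between the ends of another. A \emph{$k$-queue layout}~\cite{HR92} is a vertex order together with a partition of the edges into at most $k$ queues, and the least possible $k$ is the \emph{queue number} of the graph.

One queue is enough for trees~\cite{HR92}, and two are enough for outerplanar graphs~\cite{HLR92}. Wiechert~\cite{Wie17} laid out $k$-trees with $2^k-1$ queues. For planar $3$-trees, Alam et al.~\cite{ABGKP} lowered his bound of seven to five, and they proved a lower bound of four. Their upper bound has since become a basic tool. It enters the proof by Dujmovi\'c et al.~\cite{DJMMUW} that $49$ queues suffice for all planar graphs, as well as Pupyrev's recent improvement to $33$~\cite{Pup26}. The latter paper contains a concise account of the five-queue algorithm which, like the original, rests on a drawing theorem of Dujmovi\'c, P\'or and Wood~\cite{DPW04}. For the lower bound we know of no proof other than the case analysis in~\cite{ABGKP}.

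\smallskip\noindent\textit{Our Contribution.}
We reprove the upper bound in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}, using only the textbook facts listed below. The bounds themselves are those of~\cite{ABGKP}. Table~\ref{tab:compare} shows what is saved, and each of the two sections ends by saying which ideas are borrowed. Section~\ref{sec:conclusions} lists open questions.

\begin{table}[ht]
\centering
\caption{Ingredients of the earlier proofs and of the present ones}
\label{tab:compare}
\begin{tabular}{p{1.2cm}@{\quad}p{5.1cm}@{\quad}p{4.8cm}}
\toprule
Bound & Alam et al.~\cite{ABGKP} & This paper\\
\midrule
upper & drawing theorem quoted from~\cite{DPW04} & directed distances\\
      & face order from the drawing & face order from the two queues\\
      & two-level and multi-level algorithms & one pass that only appends\\
\midrule
lower & four cases up to symmetry & two cases up to symmetry\\
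      & twist-or-necklace dichotomy & none\\
      & four propositions for necklaces & one proposition, one fact on fans\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Preliminaries.}
Vertex orders are denoted by $\prec$ and read from left to right. If $u\prec x\prec y\prec v$, then the edge $(u,v)$ \emph{covers} the edge $(x,y)$; we write $(u,v)\cov(x,y)$ and call the two edges \emph{nested}. A chain $e_1\cov\dots\cov e_k$ is a \emph{$k$-rainbow}. Its edges must lie in $k$ different queues.

To \emph{stellate} a triangular face $\langle u,v,w\rangle$ is to put a new vertex in it and join this vertex to $u$, $v$ and $w$. The \emph{planar $3$-trees} are the graphs obtained from a triangle by repeated stellation. They are \emph{chordal}, that is, all their induced cycles are triangles: on any cycle, the two neighbors of the youngest vertex are adjacent.

A plane graph is \emph{outerplane} if all its vertices lie on the outer face. We use three standard facts. Every bounded face of an outerplane graph is the interior of an induced cycle. Every outerplanar graph is a subgraph of a triangulated convex polygon. A triangulated polygon is $3$-colorable.

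\section{The Upper Bound}
\label{sec:upper}

We show that five queues suffice for every chordal planar graph. The graph is cut into outerplanar pieces, which are written down one after another. Two queues hold the edges within the pieces. The other three hold the edges that join a piece to the first, second and third corner of the triangle around it.

Given a vertex order, let $T[1]\prec T[2]\prec T[3]$ be the corners of a triangle~$T$. A list of triangles $T_1,T_2,\dots$ is \emph{monotone} if $T_1[k]\preceq T_2[k]\preceq\cdots$ for each $k\in\{1,2,3\}$.

\heading{The Outerplanar Case.}
Here we orient all triangles cyclically and sort the vertices by their directed distance from a root.

\begin{lemma}\label{lem:outer}
Every outerplanar graph has a $2$-queue layout in which its triangles can be arranged in a monotone list.
\end{lemma}

\begin{proof}
The statement passes to subgraphs, so consider a triangulated convex polygon with vertices $1,\dots,n$ in boundary order. Color it properly with the residues modulo~$3$, giving vertex $1$ color~$0$, and direct each edge from color $c$ to color $c+1$. Every edge then lies in a directed triangle, so every vertex $v$ is reachable from vertex~$1$. Let $h(v)$ be the length of a shortest directed path from $1$ to~$v$. It is congruent to the color of~$v$.

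For an arc from $u$ to $v$ we have $h(v)\le h(u)+1$ and, going around a triangle, $h(u)\le h(v)+2$. Since $h(v)-h(u)\equiv1\pmod 3$, this difference is $1$ or $-2$. Order the vertices by increasing $h$, breaking ties by increasing number. For $d\in\{1,2\}$, let $\Q_d$ consist of the edges $(u,v)$ with $|h(u)-h(v)|=d$.

\smallskip\noindent\emph{Each $\Q_d$ is a queue.}
If $(x,y)$ is an edge and $x<w<y$ as numbers, then every path from $1$ to $w$ contains $x$ or $y$. Hence
\begin{equation}\label{eq:chord}
h(w)>\min\{h(x),h(y)\}.
\end{equation}
Suppose that $u\prec u'\prec v'\prec v$ for two edges $(u,v),(u',v')\in\Q_d$. Then $h(u)=h(u')<h(v')=h(v)$, so $u<u'$ and $v'<v$. By~\eqref{eq:chord}, the number $u'$ is not between $u$ and $v$, and the number $u$ is not between $v'$ and $u'$. Thus $u<v'<v<u'$, and the two edges cross in the polygon, which is impossible.

\smallskip\noindent\emph{The triangles form a monotone list.}
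The three differences of $h$ around a triangle $T$ sum to zero, so they are $1,1,-2$. Hence $h$ takes three consecutive values on $T$, and the edge $(T[j],T[k])$ lies in $\Q_{|j-k|}$. If two triangles had $T[j]\prec T'[j]$ and $T'[k]\prec T[k]$, then $(T[j],T[k])$ and $(T'[j],T'[k])$ would be nested edges of this queue. So any two triangles are comparable corner by corner, and sorting them gives a monotone list.\qed
\end{proof}

\heading{The General Case.}
Let $G$ be a chordal plane graph. The \emph{shell} of an induced subgraph $H$ of $G$ is the graph induced by the vertices on the outer face of~$H$. It is outerplane and chordal, so its bounded faces are triangles. Every other vertex of $H$ lies inside one of these triangles.

We build a vertex order and a list of triangles $T_1,T_2,\dots$, both initially empty. To \emph{append} a shell, lay it out by Lemma~\ref{lem:outer}, put its vertices at the end of the order, and put its bounded faces, sorted monotonically, at the end of the list. The algorithm is as follows.
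\begin{quote}
Append the shell $D_0$ of $G$. Then, for $i=1,2,\dots$, as long as the list has an $i$-th entry, append the (possibly empty) shell $D_i$ of the graph induced by the vertices strictly inside $T_i$.
\end{quote}
After each step, the triangles still waiting in the list have disjoint interiors, and these contain exactly the vertices not yet placed. Hence no vertex is placed twice, the algorithm stops, and at that point every vertex is placed. The whole list is monotone, because each shell lies to the right of all earlier ones.

The shells occupy disjoint intervals of the order, so the same two queues serve for the edges within all of them. Any other edge joins some $u\in D_j$ to some $v\in D_i$ with $j<i$. Here $v$ is strictly inside $T_i$, while $u$, having been placed earlier, is not. By planarity $u=T_i[k]$ for some $k\in\{1,2,3\}$, and we put the edge into $\Q_{2+k}$.

Two edges of $\Q_{2+k}$ with right ends in the same shell share their left end. If their right ends lie in $D_i$ and $D_{i'}$ with $i<i'$, then $D_i$ precedes $D_{i'}$ and $T_i[k]\preceq T_{i'}[k]$. In neither case are the edges nested. This proves the following.

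\begin{theorem}\label{thm:upper}
Every chordal planar graph, and in particular every planar $3$-tree, has a $5$-queue layout.
\end{theorem}

\heading{Differences with earlier proofs.}
The outerplanar pieces and the split into $2+3$ queues are due to Alam et al.~\cite{ABGKP}, and our layout has the same shape as theirs. Visiting the pieces in breadth-first order goes back to~\cite{DMW05,Wie17} and is also how the layout is described in~\cite{Pup26}. Heights that differ by one or two along edges come from~\cite{DPW04}. Monotone lists are a queue version of the nicely ordered cliques of~\cite{DMW05}; see also~\cite{Pup19}. Comparing cliques through the queues of their edges is an idea used by Wiechert~\cite{Wie17}.

The saving is in the proof. Directed distance replaces the inductive construction of a straight-line drawing, and the order of the triangles follows without geometry. One monotone list for the entire graph then makes it unnecessary to distinguish levels or connected components, or to merge recursively computed layouts.

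\section{The Lower Bound}
\label{sec:lower}

Our example is one of the stellated triangles studied by Pemmaraju~\cite{Pem92}. Let $S_0$ be a triangle, and obtain $S_{j+1}$ by stellating every bounded face of $S_j$. Put $G_k=S_{90k}$. Suppose for a contradiction that $G_6$ has a $3$-queue layout, and fix one. Its vertex order contains no $4$-rainbow.

Let $\langle u,v,w_0\rangle$ be a bounded face of $S_j$. Let $w_1$ be the vertex that stellates it, $w_2$ the vertex that stellates $\langle u,v,w_1\rangle$, and so on. Then $w_0,\dots,w_m$ is a path of common neighbors of $u$ and $v$ in $S_{j+m}$, and apart from $w_0$ it lies inside the original face. We call it the \emph{$(u,v)$-path} of length $m$ from $w_0$.

Two short lemmas prepare the argument. The first says that a large fan does not fit in one queue, and the second selects the edge at which we work.

\begin{lemma}\label{lem:fan}
Let $t$ be adjacent to all eight vertices of a path. In every order of these nine vertices, two of the edges among them are nested.
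\end{lemma}

\begin{proof}
There are four triangles that pairwise share only $t$. In two of them, $t$ has the same rank. If $t\prec a\prec b$ and $t\prec c\prec d$, say with $d\prec b$, then $(t,b)\cov(c,d)$. The case in which $t$ comes last is symmetric. If $a\prec t\prec b$ and $c\prec t\prec d$, say with $a\prec c$, then $(a,b)\cov(c,t)$.\qed
\end{proof}

\begin{lemma}\label{lem:poles}
For some $k\le5$, the graph $G_k$ has an edge $(A,B)$ with $A\prec B$ such that no common neighbor of $A$ and $B$ in $G_{k+1}$ lies between $A$ and~$B$.
\end{lemma}

\begin{proof}
Suppose not, and let $(u,v)$ be an edge of $G_k$ with $k\le4$ and $u\prec v$. It has a common neighbor $w$ in $G_{k+1}$ with $u\prec w\prec v$. In turn, $(u,w)$ has a common neighbor $w'$ in $G_{k+2}$ with $u\prec w'\prec w$. So $(u,v)$ covers the edge $(w',w)$ of $G_{k+2}$. Starting in $G_0$ and applying this three times gives a $4$-rainbow.\qed
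\end{proof}

Fix such $k$, $A$ and $B$, and call $A$ and $B$ the \emph{poles}. Choose a bounded face $\langle A,B,w_0\rangle$ of $G_k$, and let $w_0,\dots,w_{82}$ be the $(A,B)$-path from $w_0$, which lies in $G_{k+1}$. We call the $41$ disjoint edges $(w_1,w_2),(w_3,w_4),\dots,(w_{81},w_{82})$ \emph{rungs}.

The \emph{territory} of a rung $(s,t)$ consists of $s$, $t$ and the vertices inside the triangles $\langle A,s,t\rangle$ and $\langle B,s,t\rangle$. These $82$ triangles are distinct faces of the graph induced by the poles and the path, so the territories are disjoint and contain no pole. Each of the triangles is also a bounded face of some $S_j$ with $j\le 90\cdot5+82=532$. Hence, for each pole $P$ and either naming $s,t$ of the ends of a rung, the $(P,t)$-path of length $7$ from $s$ exists in $G_6=S_{540}$ and lies in the territory of that rung.

By the choice of the poles, no end of a rung lies between them. Since $41>18+11+11$, either $19$ rungs cover $(A,B)$, or $12$ lie entirely to the right of $B$, or $12$ lie entirely to the left of $A$. Reversing the order and exchanging the names of the poles turns the third case into the second, so two cases remain.

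\heading{Case 1: Nineteen rungs cover $(A,B)$.}
Seven of them share a queue. As no two of these are nested, we can name them $(s_1,t_1),\dots,(s_7,t_7)$ so that
\[
s_1\prec\dots\prec s_7\prec A\prec B\prec t_1\prec\dots\prec t_7 .
\]
Let $x$ be a common neighbor of $s_4$ and $t_4$ other than a pole. This situation is symmetric under reversal, so we may assume that $x\prec B$. Every position of $x$ gives a $4$-rainbow:
\[
\begin{array}{l@{\qquad}l}
(x,t_4)\cov(s_3,t_3)\cov(A,t_2)\cov(B,t_1) & \text{if } x\prec s_3,\\[2pt]
(s_1,t_1)\cov(s_2,B)\cov(s_3,A)\cov(s_4,x) & \text{if } s_3\prec x\prec A,\\[2pt]
(s_2,t_2)\cov(s_3,B)\cov(s_4,x)\cov(s_5,A) & \text{if } A\prec x\prec B.
\end{array}
\]

\heading{Case 2: Twelve rungs lie to the right of $B$.}
Among the vertices in their territories that are adjacent to a pole, let $\omega$ be the rightmost, and let $g$ be an edge from a pole to~$\omega$. Discard the rung whose territory contains~$\omega$. Name the other eleven $e_i=(s_i,t_i)$ so that $B\prec s_i\prec t_i$ and $t_1\prec\dots\prec t_{11}$. Since $(A,t_{11})\cov(B,t_{10})$ and there is no $4$-rainbow,
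\begin{equation}\label{eq:flat}
\text{no two edges covered by $(B,t_{10})$ are nested.}
\end{equation}
A fan at $t_i$ must therefore leave the interval between $B$ and $t_{10}$. We show that on its way out it jumps over the next rung.

\begin{proposition}\label{prop:jump}
For $4\le i\le8$ and each pole $P$, the territory of $e_i$ contains an edge $(a,z)$ such that $z$ is adjacent to $P$ and
\[
s_{i-1}\prec a\prec s_{i+1}\prec t_{i+1}\prec z .
\]
\end{proposition}

\begin{proof}
Let $s_i=v_0,v_1,\dots,v_7$ be the $(P,t_i)$-path from $s_i$. None of its vertices is a pole or an end of another rung. Each $v_j$ lies to the right of $B$, since otherwise we have a $4$-rainbow:
\[
\begin{array}{l@{\qquad}l}
(v_j,t_i)\cov(A,t_3)\cov(B,t_2)\cov e_1 & \text{if } v_j\prec A,\\[2pt]
(A,t_{11})\cov(v_j,t_i)\cov(B,t_2)\cov e_1 & \text{if } A\prec v_j\prec B.
\end{array}
\]
By Lemma~\ref{lem:fan} and~\eqref{eq:flat}, some $v_j$ lies to the right of $t_{i+1}$. Take the least such $j$ and put $z=v_j$; note that $j\ge1$. Let $a\prec b$ be the two ends of the edge joining $v_{j-1}$ and $t_i$. Both are adjacent to $z$, and we have $B\prec a$ and $t_{i-1}\prec b\prec t_{i+1}$. By~\eqref{eq:flat}, the edge $(a,b)$ neither covers $e_{i-1}$ nor is covered by $e_{i+1}$. Hence $s_{i-1}\prec a\prec s_{i+1}$.\qed
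\end{proof}

Apply Proposition~\ref{prop:jump} for $i=4,6,8$ with the poles $A,B,A$, respectively, and call the resulting edges $f_i=(a_i,z_i)$. Their left ends satisfy
\[
B\prec a_4\prec s_5\prec a_6\prec s_7\prec a_8 .
\]
By the choice of $\omega$ we have $g\cov f_i\cov e_{i+1}$ for each of the three edges. Two nested edges among $f_4,f_6,f_8$ would thus extend to a $4$-rainbow, so $z_4\prec z_6\prec z_8$. But then
\[
(A,z_8)\cov(B,z_6)\cov f_4\cov e_5
\]
is a $4$-rainbow. Both cases are impossible, and we have proved the following.

\begin{theorem}\label{thm:lower}
The planar $3$-tree $S_{540}$ has queue number at least $4$.
\end{theorem}

\heading{Differences with the earlier proof.}
Two poles joined to many disjoint edges are the framework of Alam et al.~\cite{ABGKP}, whose arXiv version we follow for numbering. Our Case~1 is their Case~P.1. From their Case~P.4 we take observation~\eqref{eq:flat}, the exclusion of neighbors to the left of $B$, and the idea of ending with an edge from $A$ over an edge from $B$. The descent in Lemma~\ref{lem:poles} is related to their final recursion and to the distinction between inside and outside moves in Wiechert's game~\cite{Wie17}.

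Two changes shorten the argument. First, we descend as soon as a single common neighbor lies between the poles, whereas their recursion needs a whole edge there. This removes their Cases~P.2 and~P.3. Second, Proposition~\ref{prop:jump} holds however the rungs interleave. So there is no need to extract pairwise crossing rungs (a twist) or pairwise separated rungs (a necklace) and to analyze the two patterns separately.

\section{Conclusions}
\label{sec:conclusions}

Both known bounds on the queue number of planar $3$-trees have short proofs from first principles. Two questions remain. The first, asked in~\cite{ABGKP}, is whether the largest queue number in this class is four or five. The second concerns size. We chose the graph of Theorem~\ref{thm:lower} for its short description, and it is much larger than the example in~\cite{ABGKP}. How small can a planar $3$-tree without a $3$-queue layout be?

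\end{document}
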